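\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vph}{{\boldsymbol\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\esup}{\operatorname*{ess\,sup}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\iO}{\int_{\Omega_t}}
\newcommand{\iB}{\int_{\partial\Omega_t}}
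\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}

\begin{document}

\title{Time-periodic flow of a heat conducting gas\\ in a moving container}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes--Fourier system in a three-dimensional container whose walls perform a prescribed periodic motion. The gas adheres to the walls and loses heat through them at the rate $L(\vt^k-\vt_B^k)$. For a range of exponents $k>1$ we construct a time-periodic variational solution for every mass and every smooth motion, whatever its amplitude, speed or change of volume. The range is $1<k<2$ for the pressure exponent $\gamma=5/3$, and it contains the Stefan--Boltzmann law when $\gamma>7/3$. For Newton's law, $k=1$, such a theorem is false. At frequency $\omega$ a periodic solution exists if $L\geq c_2(\omega+\omega^2)$, and there is none if $L\leq c_1\omega^2$.
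\end{abstract}

\section{Introduction}

A gas that is shaken, sheared and compressed by periodically moving walls is the basic model of a cyclic thermal machine. The walls do work on the gas, viscosity turns the work into heat, and the heat has to leave through the walls. We ask whether these processes can balance over one cycle when the motion is not small. The density $\vr$, the velocity $\vu$ and the absolute temperature $\vt$ obey the Navier--Stokes--Fourier system
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\bS,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\frac{\vq}{\vt}=\sigma,\qquad
\sigma=\frac1\vt\Big(\bS:\nabla\vu-\frac{\vq\cdot\nabla\vt}{\vt}\Big).\label{i3}
\end{gather}
The pressure $p$, the entropy $s$, the viscous stress $\bS$ and the heat flux $\vq$ are specified in Section \ref{s:hyp}.

Let $\Omega\subset\R^3$ be a smooth bounded domain, possibly with several boundary components. Let $\vX\in C^\infty(\R\times\Ov\Omega;\R^3)$ be a $T$-periodic family of orientation preserving embeddings. At time $t$ the gas fills $\Omega_t=\vX(t,\Omega)$. We let $t$ run over the circle $\R/T\mathbb Z$ and put
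\[
Q=\bigcup_t\{t\}\times\Omega_t,\qquad \Sigma=\bigcup_t\{t\}\times\partial\Omega_t,
\]
so that every function on $Q$ or $\Sigma$ is $T$-periodic. With $\vn$ the outer normal to $\partial\Omega_t$, we require
\begin{equation}\label{i4}
\vu=\vu_B,\quad \vq\cdot\vn=L(\vt^k-\vt_B^k)\quad\mbox{on }\Sigma,\qquad \iO\vr=M.
\end{equation}
Here $L,M>0$ are constants and the outer temperature $\vt_B$ is smooth and positive. The wall velocity $\vu_B$ is smooth and has the same normal component as $\partial_t\vX\circ\vX^{-1}$. Its tangential component is arbitrary.

Large periodic solutions of compressible fluid equations are known in \emph{fixed} domains. Flows driven by a body force were constructed by Feireisl, Matu\v{s}\r{u}-Ne\v{c}asov\'a, Petzeltov\'a and Stra\v{s}kraba \cite{FMPS} in the barotropic case. Feireisl, Mucha, Novotn\'y and Pokorn\'y \cite{FMNP} treated the full system with Newton's law of cooling, and Axmann and Pokorn\'y \cite{AP} allowed radiation on the boundary. Periodic heating of the wall is the subject of \cite{FGS}. Abbatiello and Feireisl \cite{AF} considered periodic inflow and outflow for a hard-sphere pressure, which bounds the density in advance. Feireisl and Kwon \cite{FK} considered the heat conducting Taylor--Couette flow.

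In \emph{moving} domains, the initial value problem was solved in \cite{FNS,FKNNS} for barotropic fluids, and by Kreml, M\'acha, Ne\v{c}asov\'a and Wr\'oblewska-Kami\'nska \cite{KMNW} for the full system. Periodic solutions are available for \emph{incompressible} fluids, under restrictions on the boundary fluxes or on the size of the motion \cite{MT,KOU,EKS}. They are also available for a planar barotropic fluid coupled to a forced viscoelastic beam \cite{KMNT}. We know of no earlier existence result for a compressible fluid in a container undergoing a large prescribed periodic deformation.

The difficulty lies in the energy balance. The power of a body force is linear in the velocity. The power of a moving wall is comparable to the total energy, with a large constant. Hopf's extension of the boundary data does not help, because the density is unbounded and the volume changes. Our argument consists of the following steps.
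\begin{enumerate}
\item As in \cite{FMNP}, we bound the velocity gradient by the entropy that leaves during one period. At a temperature level $Z$ the outgoing heat is of order $Z^k$, and the outgoing entropy is only of order $Z^{k-1}$. The kinetic energy is therefore negligible compared with the heat loss as soon as $\|\vr\|_{L^{3/2}}\ll Z$.
\item The total energy is of order $Z^4$, which is too large to give this bound on the density. We extend $\vu_B$ to a field whose divergence is constant in space and weight the energy by $|\Omega_t|^{1/3}$. The work of the radiation pressure then cancels exactly.
\item We use the Helmholtz function with a reference temperature proportional to $|\Omega_t|^{-1/3}$ and fitted to the solution. It bounds the mechanical energy by $Z^k\log Z$, uniformly in time.
\item A pressure estimate, in which only the oscillation of $\vt^4$ appears, controls the remaining elastic energy.
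\end{enumerate}

Section \ref{s:pre} contains the hypotheses and the results. In Section \ref{s:app} we solve a regularized problem and prove the uniform bounds. The regularization is removed in Section \ref{s:lim}. Section \ref{s:dis} lists some extensions and the cases that remain open.

\section{Preliminaries}\label{s:pre}

\subsection{Hypotheses}\label{s:hyp}

The pressure, the internal energy and the entropy have the form used in \cite{FMNP,AP}:
\begin{equation}\label{h1}
\begin{gathered}
p=\vr^\gamma+\vr\vt+\frac a3\vt^4,\qquad
\vr e=\frac{\vr^\gamma}{\gamma-1}+c_v\vr\vt+a\vt^4,\\
\vr s=c_v\vr\log\vt-\vr\log\vr+\frac{4a}3\vt^3,
\end{gathered}
\end{equation}
with $a,c_v>0$. Writing $\mathbb D\vu$ for the traceless symmetric part of $\nabla\vu$, we take
\begin{equation}\label{h2}
\bS=2\mu(\vt)\mathbb D\vu+\eta(\vt)\Div\vu\,\mathbb I,\qquad \vq=-\kappa(\vt)\nabla\vt .
\end{equation}
The functions $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy, with positive constants,
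\begin{equation}\label{h3}
\begin{gathered}
\underline\mu(1+\vt)\leq\mu(\vt),\qquad |\mu'(\vt)|\leq\Ov\mu,\qquad 0\leq\eta(\vt)\leq\Ov\eta(1+\vt),\\
\underline\kappa(1+\vt^\beta)\leq\kappa(\vt)\leq\Ov\kappa(1+\vt^\beta).
\end{gathered}
\end{equation}
The exponents are subject to
\begin{equation}\label{h4}
\gamma\geq\frac53,\qquad 1\leq k\leq4,\qquad k<3(\gamma-1),\qquad \beta\geq7-k.
\end{equation}
Two examples are $\gamma=5/3$, $1\leq k<2$, $\beta\geq6$, and $\gamma>7/3$, $k=4$, $\beta\geq3$.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega_t)$, $L^pL^q$ for the corresponding spaces on $Q$, and $\av f=\frac1T\int_0^Tf\,{\rm d}t$. Put $\ell(t)=|\Omega_t|^{1/3}$. We fix a smooth periodic field $\vV$ on $\R\times\R^3$, compactly supported in space, such that
\begin{equation}\label{V}
\vV=\vu_B\ \mbox{ on }\Sigma,\qquad \Div\vV=\frac{3\ell'}{\ell}\ \mbox{ in }Q,
\end{equation}
and we set $A=\|\nabla\vV\|_{L^\infty(Q)}$. To obtain $\vV$, start from any smooth extension $\vV_0$. The function $\Div\vV_0-3\ell'/\ell$ has mean zero on $\Omega_t$. It is therefore the divergence of a smooth field vanishing on $\Sigma$, namely the Piola transform of the solution of a Stokes problem in $\Omega$. Subtract this field and extend the result.

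\subsection{Weak formulation, main results}

Throughout, $\vw=\vu-\vV$.

\begin{Definition}\label{D1}
A triple $(\vr,\vu,\vt)$ on $Q$ is a \emph{periodic variational solution} of \eqref{i1}--\eqref{i4} if the following conditions hold.
\begin{itemize}
\item $\vr\geq0$, $\iO\vr=M$, $\vr\in L^\infty L^\gamma$, $\vw\in L^2W^{1,2}_0$ and $\sqrt\vr\,\vw\in L^\infty L^2$.
\item $\vt>0$ a.e., $\vt\in L^\infty L^4$, $\log\vt$ and $\vt^{\beta/2}$ belong to $L^2W^{1,2}$, and $1/\vt\in L^1(\Sigma)$.
\item With $\vr=0$ and $\vu=\vV$ outside $Q$, the equation
\begin{equation}\label{w1}
\partial_tb(\vr)+\Div(b(\vr)\vu)+(\vr b'(\vr)-b(\vr))\Div\vu=0
\end{equation}
holds in $\mathcal D'(\R\times\R^3)$ for $b(\vr)=\vr$ and for all $b\in C^1[0,\infty)$ whose derivative has compact support.
\item Equation \eqref{i2} holds in $\mathcal D'(Q)$.
\item For all nonnegative $\varphi\in C^1(\Ov Q)$,
\begin{equation}\label{w2}
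\av{\iO\Big(\vr s(\partial_t\varphi+\vu\cdot\nabla\varphi)+\frac{\vq}{\vt}\cdot\nabla\varphi+\sigma\varphi\Big)}
\leq L\av{\iB\frac{\vt^k-\vt_B^k}{\vt}\,\varphi}.
\end{equation}
\item The energy $E=\iO(\frac12\vr|\vw|^2+\vr e)$ satisfies, in $\mathcal D'(\R)$,
\begin{equation}\label{w3}
\ddt E+L\iB(\vt^k-\vt_B^k)\leq\iO\Big(\bS:\nabla\vV-p\Div\vV-\vr(\partial_t\vV+\vu\cdot\nabla\vV)\cdot\vw\Big).
\end{equation}
\end{itemize}
\end{Definition}

\begin{Remark}
Both the entropy and the energy balance are stated as inequalities, as in \cite{KMNW}; see also \cite{Poul}. A smooth variational solution with $\vr,\vt>0$ is classical. Indeed, any excess in \eqref{w2}, in the interior or on the wall, would enter the energy balance as a positive source, and \eqref{w3} excludes this.
\end{Remark}

Our main result is the following.

\begin{Theorem}\label{T1}
Let \eqref{h1}--\eqref{h4} hold, and let $\vX$, $\vu_B$, $\vt_B$ and $M>0$ be as in the Introduction.
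\begin{itemize}
\item[(i)] If $k>1$, problem \eqref{i1}--\eqref{i4} has a periodic variational solution for every $L>0$.
\item[(ii)] If $k=1$, it has one whenever $L>0$ and $L\geq C_*(A+A^2)$. The constant $C_*$ depends only on the set of shapes $\{\Omega_t\}$, on $M$ and on the constitutive laws.
\end{itemize}
\end{Theorem}

The condition in (ii) cannot be dropped, and it has the correct order for fast motions. Define
\[
D_B=\av{\min\Big\{\iO2|\mathbb D\mathbf v|^2\ :\ \mathbf v\in W^{1,2}(\Omega_t),\ \mathbf v=\vu_B(t)\mbox{ on }\partial\Omega_t\Big\}}.
\]
This number is positive unless $\vu_B(t)$ is at all times the trace of a conformal Killing field. By the problem \emph{at frequency $\omega>0$} we mean the one with data $\vX(\omega t)$, $\omega\vu_B(\omega t)$, $\vt_B(\omega t)$ and period $T/\omega$.

\begin{Theorem}\label{T2}
Let \eqref{h1}--\eqref{h4} hold with $k=1$, and let $D_B>0$. There are constants $c_1,c_2>0$, independent of $\omega$, $L$ and $\vt_B$, with the following property. The problem at frequency $\omega$ has a periodic variational solution if $L\geq c_2(\omega+\omega^2)$, and it has none if $L\leq c_1\omega^2$.
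\end{Theorem}

Until Section \ref{s:end} we work under the assumptions of Theorem \ref{T1}.

\section{Approximate problem}\label{s:app}

\subsection{Regularized system}

We use artificial diffusion and artificial pressure as in \cite{FN,FMNP}, and a heat sink proportional to $\vt^5$ as in \cite{FN,KMNW}. Fix $\Gamma\geq\max\{8,\gamma\}$. For $\delta,\ep,\lambda\in(0,1]$ let
\[
p_\delta=p+\delta\vr^\Gamma,\qquad P(\vr)=\frac{\vr^\gamma}{\gamma-1}+\frac{\delta\vr^\Gamma}{\Gamma-1},\qquad U=c_v\vr\vt+a\vt^4 .
\]
The mechanical energy and the total energy are now
\[
H=\iO\Big(\frac12\vr|\vw|^2+P(\vr)\Big),\qquad E=H+\iO U .
\]
The regularized system consists of \eqref{i4}, the condition $\nabla\vr\cdot\vn=0$ on $\Sigma$, and
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=\ep\Delta\vr,\label{a1}\\
\partial_t(\vr\vw)+\Div(\vr\vw\otimes\vu)+\ep(\nabla\vr\cdot\nabla)\vw+\vr(\partial_t\vV+\vu\cdot\nabla\vV)+\nabla p_\delta=\Div\bS,\label{a2}\\
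\partial_tU+\Div(U\vu+\vq-\ep c_v\vt\nabla\vr)=\bS:\nabla\vu-\Big(\vr\vt+\frac a3\vt^4\Big)\Div\vu+\lambda(1-\vt^5).\label{a3}
\end{gather}

Let $\mathbf e_j$ be the vector valued Dirichlet eigenfunctions of the Laplacian in $\Omega$, and let $\vph_j=\mathbf e_j\circ\vX^{-1}$. A \emph{Galerkin solution} of order $n$ has $\vw=\sum_{j\leq n}c_j(t)\vph_j$ with periodic $\vc=(c_j)\in C^1$. It satisfies \eqref{a2} tested with $\vph_1,\dots,\vph_n$, while $\vr$ and $\vt$ are positive classical periodic solutions of \eqref{a1} and \eqref{a3}.

Test \eqref{a1}, \eqref{a2}, \eqref{a3} with $P'(\vr)$, $\vw$, $1$ respectively and add. With $D_\ep=\ep\iO P''(\vr)|\nabla\vr|^2$, this gives
\begin{multline}\label{a4}
\ddt E+D_\ep+L\iB(\vt^k-\vt_B^k)+\lambda\iO(\vt^5-1)\\
=\iO\Big(\bS:\nabla\vV-p_\delta\Div\vV-\vr(\partial_t\vV+\vu\cdot\nabla\vV)\cdot\vw\Big).
\end{multline}
Dividing \eqref{a3} by $\vt$ and using \eqref{a1}, we find
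\begin{multline}\label{a5}
\partial_t(\vr s)+\Div\Big(\vr s\vu+\frac\vq\vt-\ep(c_v\log\vt-\log\vr-1)\nabla\vr\Big)\\
=\sigma+4\ep|\nabla\sqrt\vr|^2+\lambda\Big(\frac1\vt-\vt^4\Big).
\end{multline}
After the first limit passage we shall have $\lambda=0$ and solutions of the following kind.

\begin{Definition}\label{D2}
Let $\delta\in(0,1]$ and $\ep\in[0,1]$. An \emph{$(\ep,\delta)$-solution} has the properties in the first two items of Definition \ref{D1}, and in addition:
\begin{itemize}
\item $\vr\in L^\infty L^\Gamma\cap L^{\Gamma+1}(Q)$, and $\ep\nabla\vr,\ \ep\nabla\sqrt\vr\in L^2(Q)$;
\item \eqref{a1} holds against test functions in $C^1(\Ov Q)$, and \eqref{a2} holds in $\mathcal D'(Q)$;
\item \eqref{w2} holds with the $\ep$-terms of \eqref{a5} added to $\vq/\vt$ and to $\sigma$;
\item \eqref{w3} holds with $p_\delta$ and the present $E$.
\end{itemize}
\end{Definition}

If $\ep=0$, the density is square integrable, so \eqref{w1} holds by the theorem of DiPerna and Lions \cite{DL}. If $\ep>0$, we may test \eqref{a1} with $\vr$ and with a regularization of $\log\vr$. This yields
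\begin{equation}\label{a6}
\ep\av{\|\nabla\vr\|_2^2}=-\frac12\av{\iO\vr^2\Div\vu},\qquad \av{\iO\vr\Div\vu}\leq0 .
\end{equation}

\begin{Theorem}\label{T3}
A Galerkin solution exists for every $n$ and all $\delta,\ep,\lambda\in(0,1]$.
\end{Theorem}

\begin{proof}
We add a friction $\tau\vr\vw$ to the left side of \eqref{a2} and use $\tau\geq0$ as a homotopy parameter.

Let $\vc$ be periodic and of class $C^{1/4}$. The period map of \eqref{a1} is compact, strongly positive and mass preserving. By the Krein--Rutman theorem there is exactly one periodic solution $\vr[\vc]>0$ of mass $M$. By the Schauder estimates it depends continuously on $\vc$, and it is bounded together with its gradient when $\vc$ is bounded. After inverting the matrix $\mathcal M_{ij}=\iO\vr\,\vph_i\cdot\vph_j$, the Galerkin equations read
\[
\vc'+\tau\vc=\Phi(\vc,\vt).
\]
The $\ep$-terms can be integrated by parts so that no derivative falls on $\vr$. Hence $|\Phi|$ is bounded at each time in terms of $|\vc|$, $|\mathcal M^{-1}|$ and $E$.

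Proposition \ref{P1}(i) below bounds $\sup E$ for all Galerkin solutions, uniformly in $\tau$. The $\mathbf e_j$ are analytic in $\Omega$, so a nontrivial combination of the $\vph_j(t)$ vanishes only on a null set. The densities of mass $M$ with bounded $L^\gamma$ norm form a weakly compact set. It follows that $\mathcal M^{-1}$ is bounded, and then so are $\vc$ and $\Phi$. By periodicity $\tau\sup|\vc|\leq\sup|\Phi|$, so $\vc'$ is bounded too. Thus all Galerkin solutions satisfy $\|\vc\|_{C^{1/4}}<R$, with $R$ independent of $\tau$.

For $\|\vc\|_{C^{1/4}}\leq R$ put
\[
f(t,x,\vt)=\bS:\nabla\vu-\Big(\vr\vt+\frac{4a}3\vt^4\Big)\Div\vu+\lambda(1-\vt^5).
\]
Choose constants $0<\vt_-<\min\vt_B$ and $\vt_+>\max\vt_B$ such that $f(\cdot,\vt_-)>0>f(\cdot,\vt_+)$ for all these $\vc$. Let $\mathcal K(\vt)=\int_0^\vt\kappa$. Given a function $z$ in the parabolic H\"older space $C^\alpha(\Ov Q)$, truncate it to $[\mathcal K(\vt_-),\mathcal K(\vt_+)]$ and call the result $\mathcal K(\vt)$. Let $\hat z$ be the periodic solution of the linear problem
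\begin{gather*}
\frac{(c_v\vr+4a\vt^3)(\partial_t\hat z+\vu\cdot\nabla\hat z)-\ep c_v\nabla\vr\cdot\nabla\hat z}{\kappa(\vt)}-\Delta\hat z+\hat z=f(\cdot,\vt)+\mathcal K(\vt),\\
\nabla\hat z\cdot\vn=-L(\vt^k-\vt_B^k)\quad\mbox{on }\Sigma .
\end{gather*}
In the variables of $\Omega$ this is a uniformly parabolic oblique derivative problem with a positive zero order coefficient. We use three facts from the linear theory \cite{Lb,Lp}. There is a unique periodic solution, of class $C^{1+\alpha}$ up to the boundary and $C^{2+\alpha}$ inside. It is bounded in some $C^{\alpha_0}(\Ov Q)$, where $\alpha_0$ and the bound depend only on the ellipticity and on the supremum norms of the coefficients and data. It is $C^{2+\alpha}$ up to the boundary if the boundary datum is $C^{1+\alpha}$.

Take $\alpha<\min\{\alpha_0,1/2\}$. Then $\|\hat z\|_{C^\alpha}<R'$ with $R'$ independent of $z$ and $\vc$. Consider the compact map
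\[
(\vc,z)\mapsto\big((\partial_t+1+\tau)^{-1}(\vc+\Phi(\vc,\vt)),\ \hat z\big)
\]
on the product of the balls of radii $R$ and $R'$. At a fixed point, the signs of $f$ and of the boundary datum exclude a maximum of $z$ above $\mathcal K(\vt_+)$ and a minimum below $\mathcal K(\vt_-)$. So $z=\mathcal K(\vt)$, and the fixed point is a Galerkin solution. In particular no fixed point lies on the boundary of the product. For large $\tau$ the map sends the product into its interior. Its Leray--Schauder degree is therefore $1$ for all $\tau\geq0$, and $\tau=0$ gives the claim.
\end{proof}

\subsection{Weighted energy inequality and uniform bounds}

In the rest of this section a \emph{solution} is either a Galerkin solution, with any friction $\tau\geq0$, or an $(\ep,\delta)$-solution. In the second case we put $\lambda=0$ and replace $D_\ep$ by $0$. Define
\begin{equation}\label{g}
g^2=1+\|\vu\|_{W^{1,2}}^2+\|\nabla\log\vt\|_2^2+\|\nabla\vt^{\beta/2}\|_2^2+\ep\|\nabla\sqrt\vr\|_2^2+\iB\frac1\vt,\qquad N=\av{g^2}.
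\end{equation}
Note that $\|\nabla\vt^m\|_2\leq Cg$ for $0<m\leq\beta/2$.

\begin{Proposition}\label{P1}
Every solution satisfies $\esup_tE+N+\av{D_\ep}\leq C$, with the following uniformity.
\begin{itemize}
\item[(i)] For Galerkin solutions, $C$ does not depend on $n$, $\lambda$, $\tau$.
\item[(ii)] For $(\ep,\delta)$-solutions with $\ep>0$, $C$ does not depend on $\ep$, and $\av{\iO\vr^{\Gamma+1}}\leq C$.
\item[(iii)] For $(0,\delta)$-solutions, $C$ does not depend on $\delta$, and $\av{\iO(\vr^\gamma+\delta\vr^\Gamma)\vr^\nu}\leq C$ for a fixed $\nu>0$.
\end{itemize}
\end{Proposition}

The proof occupies this subsection and the next. We measure the size of a solution by
\begin{gather*}
W=\av{L\iB\vt^k+\lambda\iO\vt^5},\qquad \Lambda=2+W+\av H,\\
Z=\min\big\{(\Lambda/L)^{1/k},(\Lambda/\lambda)^{1/5}\big\},\qquad Y=1+\esup_t\|\vt\|_4 .
\end{gather*}
Thus $c\Lambda^{1/5}\leq Z\leq C\Lambda^{1/k}$. Constants $C$ may depend on all the data, but not on the approximation parameters unless we say so. We write $o(\Lambda)$ for a quantity bounded by $C\Lambda^\theta$ with a fixed $\theta<1$. When $k=1$, constants called $C_0$ depend only on the shapes $\Omega_t$, on $M$ and on the constitutive laws. When $k>1$ they are ordinary constants. We often use the interpolation inequality
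\begin{equation}\label{int}
\|\vr\|_q\leq C\Big(\iO\vr^r\Big)^{\frac{1-1/q}{r-1}},\qquad 1<q\leq r,
\end{equation}
which holds because the mass is fixed.

\begin{Lemma}\label{L1}
Every solution satisfies
\begin{equation}\label{b1}
N\leq C\frac\Lambda Z\leq C\Lambda^{4/5},\qquad Y\leq C_0Z+C\Lambda^{1/4},\qquad \esup_tE\leq C\Lambda^4,
\end{equation}
and
\begin{equation}\label{key}
\Lambda+\av{D_\ep}\leq C\big(1+\av H\big).
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Entropy.} The entropy balance with $\varphi=1$ and H\"older's inequality give
\[
\av{\iO\big(\sigma+4\ep|\nabla\sqrt\vr|^2\big)+L\iB\frac{\vt_B^k}\vt}
\leq\av{L\iB\vt^{k-1}+\lambda\iO\vt^4}\leq C_0\frac\Lambda Z .
\]
We have $\sigma\geq2\underline\mu|\mathbb D\vu|^2+\kappa|\nabla\log\vt|^2$, and $\|\nabla\vw\|_2^2\leq2\|\mathbb D\vw\|_2^2$ because $\vw$ vanishes on the wall. This proves the bound on $N$, and also
\begin{equation}\label{b2}
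\av{\|\nabla\vu\|_2^2}\leq C_0\big(A^2+\Lambda/Z\big).
\end{equation}

\emph{Energy.} Multiply the energy balance by $\ell$. The friction has a favourable sign and is dropped. By \eqref{V}, the radiative parts of $\ell'E$ and of $\ell\iO p_\delta\Div\vV$ are equal. Hence
\begin{equation}\label{b3}
\begin{gathered}
\ddt(\ell E)+\ell\Big(D_\ep+L\iB\vt^k+\lambda\iO\vt^5\Big)\leq\mathcal R,\\
\mathcal R=C(1+H)+C_0A\iO\big(\vr\vt+|\bS|\big).
\end{gathered}
\end{equation}
Splitting $\vt$ into its mean and the remainder, and using \eqref{int} with $q=6/5$, we get
\begin{equation}\label{b4}
\iO\vr\vt\leq C_0Y+C(1+H)^{1/4}g,\qquad \|\bS\|_{4/3}\leq C_0Y\|\nabla\vu\|_2 .
\end{equation}
Together with \eqref{b2} this gives
\begin{equation}\label{b5}
\av{\mathcal R}\leq C\av H+C_0AY\big(1+A+(\Lambda/Z)^{1/2}\big)+C\Lambda^{13/20}.
\end{equation}

\emph{Temperature.} By Chebyshev's inequality there is a set of times $t_0$ of positive measure at which
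\begin{equation}\label{t0}
H+L\iB\vt^k+\lambda\iO\vt^5\leq3\Lambda,\qquad g^2\leq3N .
\end{equation}
We fix such a time that is also a Lebesgue point of $E$ and of $\iO\vr s$. We claim that $\|\vt(t_0)\|_4\leq C_0Z+C$. This is immediate if $Z=(\Lambda/\lambda)^{1/5}$. Otherwise $N\leq CZ^{k-1}$, and Poincar\'e's inequality for $\vt^{3/2}$ gives, at time $t_0$,
\[
\|\vt\|_4\leq C_0\iB\vt+Cg^{2/3}\leq C_0Z+CZ^{(k-1)/3}.
\]
The claim follows because $k\leq4$.

By \eqref{b3} and periodicity, $(\ell E)(t)\leq(\ell E)(t_0)+T\av{\mathcal R}$ for almost all $t$. Therefore
\[
Y^4+\esup_tE\leq C_0Z^4+C\big(\Lambda+Y\Lambda^{2/5}\big),
\]
and Young's inequality yields the last two bounds in \eqref{b1}.

\emph{Conclusion.} Insert the bound on $Y$ in \eqref{b5} and average \eqref{b3}. We obtain
\begin{equation}\label{b6}
W+\av{D_\ep}\leq C_0\av{\mathcal R}\leq C\av H+C_0A\big((1+A)Z+(Z\Lambda)^{1/2}\big)+C\Lambda^{13/20}.
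\end{equation}
If $k>1$, the middle term on the right is $o(\Lambda)$. If $k=1$, it is at most
\[
C_0\Big(\frac{A+A^2}L+\frac A{\sqrt L}\Big)\Lambda,
\]
and we choose $C_*$ in Theorem \ref{T1} so large that this does not exceed $\Lambda/2$. Since $\Lambda=2+W+\av H$, inequality \eqref{key} follows in both cases.
\end{proof}

By Lemma \ref{L1}, the first assertion of Proposition \ref{P1} follows once $\av H$ can be absorbed by the left side of \eqref{key}.

\begin{proof}[Proof of Proposition \ref{P1}(i)]
Here constants may depend on $\ep$ and $\delta$. By \eqref{int} with $r=\Gamma\geq8$ and by \eqref{b1},
\[
\av{\iO\vr|\vw|^2}\leq CN\sup_t\|\vr\|_{3/2}\leq C\Lambda^{\frac45+\frac4{21}}=o(\Lambda).
\]
Since the mass is fixed, Ehrling's lemma for $\vr^{\Gamma/2}$ gives $\iO P(\vr)\leq\xi D_\ep+C(\xi)$ for every $\xi>0$. For small $\xi$, inequality \eqref{key} now bounds $\Lambda+\av{D_\ep}$.
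\end{proof}

\subsection{Bounds on the density}

We turn to $(\ep,\delta)$-solutions. Now $\lambda=0$, so $\Lambda=LZ^k$. Since $k\leq4$, \eqref{b1} and \eqref{b6} give
\begin{equation}\label{c1}
Y\leq CZ,\qquad N\leq CZ^{k-1},\qquad \av{\mathcal R}\leq C\Lambda .
\end{equation}
Put $m=(7-k)/2$, so that $3/2\leq m\leq\min\{3,\beta/2\}$. Let $\Theta(t)^m$ be the mean of $\vt^m$ over $\Omega_t$. Then $0<\Theta\leq CZ$ and $\|\vt^m-\Theta^m\|_6\leq Cg$. Since $\frac{4-m}4+\frac16\leq\frac45$, H\"older's inequality gives
\begin{equation}\label{c2}
\|\vt^4-\Theta^4\|_{5/4}\leq C\|\vt+\Theta\|_4^{4-m}\|\vt^m-\Theta^m\|_6\leq CZ^{(k+1)/2}g .
\end{equation}
By \eqref{c1}, the right side is at most $C\Lambda$, both on average and at the time $t_0$ of \eqref{t0}.

\begin{Lemma}\label{L2}
Every $(\ep,\delta)$-solution satisfies $\esup_tH\leq C\Lambda\log\Lambda$.
\end{Lemma}

\begin{proof}
Take the reference temperature $\tilde\vt(t)=\Theta(t_0)\ell(t_0)/\ell(t)\leq CZ$, and set
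\[
F=\ell\Big(E-\tilde\vt\iO\vr s+\frac a3\tilde\vt^4|\Omega_t|\Big).
\]
Both $\ell\tilde\vt$ and $\ell\tilde\vt^4|\Omega_t|=(\ell\tilde\vt)^4$ are constant. Hence \eqref{b3} and the entropy inequality imply
\[
F'\leq\mathcal R+\ell\tilde\vt L\iB\vt^{k-1}.
\]
The right side is nonnegative and has average at most $C\Lambda$. Therefore $F(t)\leq F(t_0)+C\Lambda$ for almost all $t$. By \eqref{h1},
\[
\frac F\ell=H+\iO\Big(c_v\vr(\vt-\tilde\vt\log\vt)+\tilde\vt\vr\log\vr\Big)
+\frac a3\iO(\vt-\tilde\vt)^2(3\vt^2+2\vt\tilde\vt+\tilde\vt^2).
\]
As $\vt-\tilde\vt\log\vt\geq-\tilde\vt\log\tilde\vt$, we have $F/\ell\geq H-CZ\log\Lambda$. It remains to bound $F(t_0)$ from above.

At time $t_0$ we have $\tilde\vt=\Theta$. The last integrand is at most $3|\vt^4-\Theta^4|$, so its integral is at most $C\Lambda$ by \eqref{c2}. The terms $H$ and $\iO\vr\vt$ are at most $C\Lambda$ by \eqref{t0} and \eqref{b4}. Jensen's inequality for the measure $\vr\,{\rm d}x/M$ gives $\Theta\iO\vr\log\vr\leq CZ\log\Lambda$.

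Finally, $-\vr\log\vt$ is positive only on the cold set $\mathcal C=\{\vt<1\}$. If $\Theta\geq2$, Chebyshev's inequality gives $|\mathcal C|\leq Cg^6\Theta^{-9}$. Thus $\Theta|\mathcal C|^{1/9}\leq Cg^{2/3}$ in every case. The boundary term in \eqref{g} gives $\|(\log\vt)_-\|_6\leq Cg$. By \eqref{int} and $k<3(\gamma-1)$, we have $\|\vr(t_0)\|_{18/13}\leq CZ^{5/6}$. Consequently
\[
\Theta\int_{\mathcal C}\vr|\log\vt|\leq\|\vr\|_{18/13}\,\|(\log\vt)_-\|_6\,\Theta|\mathcal C|^{1/9}\leq C(Zg^2)^{5/6}\leq C\Lambda .\qedhere
\]
\end{proof}

Using $k<3(\gamma-1)$ again, fix $\nu$ and $r$ with
\[
0<\nu\leq\min\Big\{\frac1{15},\frac1{\Gamma+1}\Big\},\qquad \frac{1/3+\nu}{\gamma-1}<\frac1k,\qquad \frac1r=\frac23-\nu .
\]
Then $3/2<r\leq\gamma$. Lemma \ref{L2}, \eqref{int} and $N\leq C\Lambda^{1-1/k}$ show that
\begin{equation}\label{c3}
\av{\iO\vr|\vw|^2}\leq CN\esup_t\|\vr\|_r=o(\Lambda).
\end{equation}

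For the elastic part of $H$ we use the Bogovskii operator $\mathcal B$ of $\Omega$. It is a right inverse of the divergence on functions of mean zero. For $1<q<\infty$ it is bounded from $L^q$ to $W^{1,q}_0$. It also maps the functionals on $W^{1,q'}(\Omega)$ that vanish on constants boundedly into $L^q$ \cite[Theorem 10.11]{FN}.

For a function $b$ on $Q$ with spatial mean $b_\Omega(t)$, define $\vph$ by
\[
\vph\circ\vX=J^{-1}\nabla\vX\;\mathcal B\big[J\,(b-b_\Omega)\circ\vX\big],\qquad J=\det\nabla\vX .
\]
Then $\vph=0$ on $\Sigma$, $\Div\vph=b-b_\Omega$ and $\|\vph\|_{W^{1,q}}\leq C\|b\|_q$. Suppose that $\partial_tb+\Div(b\vu+\mathbf j)=h$ against test functions in $C^1(\Ov Q)$. In the variables of $\Omega$ this reads
\[
\partial_t(Jb)+\Div\big(J(\nabla\vX)^{-1}(b(\vu-\partial_t\vX)+\mathbf j)\big)=Jh,
\]
with zero normal flux. Hence, for $2\leq q<6$,
\begin{equation}\label{c4}
\|\partial_t\vph\|_q\leq C\big(\|b(1+|\vu|)\|_q+\|\mathbf j\|_q+\|h\|_{3q/(3+q)}\big).
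\end{equation}

For the two choices of $b$ made below, the integrability in Definition \ref{D2} allows us to test \eqref{a2} with $\vph$, by density. With $\pi=\vr^\gamma+\delta\vr^\Gamma+\vr\vt$, the result is
\begin{multline}\label{c5}
\av{\iO\pi b}=\av{b_\Omega\iO\pi}-\frac a3\av{\iO(\vt^4-\Theta^4)(b-b_\Omega)}+\av{\iO\bS:\nabla\vph}\\
+\av{\iO\vr\big((\partial_t\vV+\vu\cdot\nabla\vV)\cdot\vph-\vw\cdot\partial_t\vph-\vw\otimes\vu:\nabla\vph\big)}\\
+\ep\av{\iO(\nabla\vr\cdot\nabla)\vw\cdot\vph}.
\end{multline}
We could subtract $\Theta^4$ because $b-b_\Omega$ has mean zero. Call the five terms on the right $I_1,\dots,I_5$.

\begin{proof}[Proof of Proposition \ref{P1}(iii)]
Take $b=\vr^\nu$. By \eqref{w1} and approximation, $\mathbf j=0$ and $h=(1-\nu)\vr^\nu\Div\vu$. Since $\|b\|_{1/\nu}=M^\nu$, we have
\[
\|\vph\|_\infty+\|\nabla\vph\|_{1/\nu}\leq C,\qquad \|\partial_t\vph\|_q\leq Cg\quad\mbox{for }\ \frac1q=\frac16+\nu .
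\]
By \eqref{b4}, \eqref{c1} and \eqref{c2}, $|I_1|+|I_2|+|I_3|\leq C\Lambda$. Since $\frac1r+\frac13+\nu=1$, we get $|I_4|\leq CN\esup_t\|\vr\|_r\leq C\Lambda$ from \eqref{c3}. Also $I_5=0$. Thus
\[
\av{\iO(\vr^\gamma+\delta\vr^\Gamma)\vr^\nu}\leq C\Lambda .
\]
Splitting the integral at the level $\vr=\Lambda^{1/(2\Gamma)}$, we find $\av{\iO P(\vr)}=o(\Lambda)$. With \eqref{c3} this gives $\av H=o(\Lambda)$, and \eqref{key} bounds $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}(ii)]
Here constants may depend on $\delta$. Take $b=\vr$, so that $\mathbf j=-\ep\nabla\vr$ and $h=0$. By Lemma \ref{L2} and \eqref{int},
\[
\vr_*:=1+\esup_t\|\vr\|_5\leq C(\Lambda\log\Lambda)^{\frac4{5(\Gamma-1)}} .
\]
Since $N\leq C\Lambda^{3/4}$ and $\Gamma\geq8$, we have $\vr_*N\leq C\Lambda$. By \eqref{a6} and \eqref{c4},
\[
\|\vph\|_\infty+\|\nabla\vph\|_5\leq C\vr_*,\qquad \av{\ep\|\nabla\vr\|_2^2+\|\partial_t\vph\|_2^2}\leq C\vr_*^2N .
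\]
Therefore $|I_1|+|I_2|+|I_3|\leq C\vr_*\Lambda$ and $|I_4|+|I_5|\leq C\vr_*^2N\leq C\vr_*\Lambda$. So $\av{\iO\vr^{\Gamma+1}}\leq C\vr_*\Lambda$. Using \eqref{int} once more,
\[
\av{\iO\vr^\Gamma}\leq C(\vr_*\Lambda)^{1-\frac1\Gamma}\leq C(\Lambda\log\Lambda)^{1-\frac1{5\Gamma}}=o(\Lambda).
\]
Again $\av H=o(\Lambda)$, and \eqref{key} bounds $\Lambda$.
\end{proof}

\section{Singular limits}\label{s:lim}

We first let $n\to\infty$ with $\lambda=1/n$, then $\ep\to0$, and finally $\delta\to0$. The compactness method is that of Lions \cite{Li} and of Feireisl and Novotn\'y \cite{FN}. As in \cite{FMPS,FMNP}, periodicity takes the place of compactness of the initial densities. We pass to subsequences freely and denote weak limits of nonlinear expressions by a bar.

\subsection{Consequences of the uniform bounds}\label{s:com}

This subsection applies to each of the three limits. Denote the sequence by $(\vr_i,\vu_i,\vt_i)$ and its weak limit by $(\vr,\vu,\vt)$.

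By Proposition \ref{P1}, the functions $\vu_i$, $\log\vt_i$ and $\vt_i^{\beta/2}$ are bounded in $L^2W^{1,2}$. Moreover $\vr_i\vu_i$ is bounded in $L^\infty L^{5/4}$. Interpolation with $L^\infty L^4$ bounds $\vt_i$ in $L^{\beta+8/3}(Q)\subset L^{17/3}(Q)$. It follows that
\begin{equation}\label{l1}
\vr_i|\vu_i|^2,\quad \bS_i,\quad \vr_i\vt_i,\quad \vt_i^4,\quad \vr_is_i,\quad \vr_is_i\vu_i,\quad \vq_i/\vt_i
\end{equation}
are bounded in $L^q(Q)$ for some $q>1$. The inequality
\[
\iB\vt^{13/3}\leq C\iO\big(\vt^{13/3}+\vt^{17/6}|\nabla\vt^{3/2}|\big)
\]
bounds the traces of $\vt_i$ in $L^{13/3}(\Sigma)$. By \eqref{a6}, $\sqrt\ep\,\nabla\vr_i$ is bounded in $L^2(Q)$.

For each $j$, the momentum equation bounds $t\mapsto\iO\vr_i\vw_i\cdot\vph_j$ in $BV$. The embedding $L^{5/4}\subset W^{-1,2}$ is compact. So, in the variables of $\Omega$, the momenta $\vr_i\vw_i$ converge strongly in $L^2W^{-1,2}$. The continuity equation gives the same for $\vr_i$. Hence
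\begin{equation}\label{l2}
\Ov{\vr\vu}=\vr\vu,\qquad \Ov{\vr\vu\otimes\vu}=\vr\vu\otimes\vu .
\end{equation}

For the temperature we use the following form of \cite[Lemma 5.1]{Li}. Let $f_i$ be bounded in $L^q(Q)$ with $q>1$. Suppose that $\partial_tf_i$ is the sum of a locally bounded sequence of measures and the divergence of a sequence bounded in $L^1$. Let $h_i$ be bounded in $L^\infty(Q)\cap L^2W^{1,2}$. Then $\Ov{fh}=\Ov f\;\Ov h$. Indeed, spatial mollifications of $f_i$ are locally bounded in $BV$, and those of $h_i$ approximate $h_i$ in $L^{q'}_{\rm loc}$ uniformly in $i$.

Apply this first to $f_i=b(\vr_i)$ and $h_i=G(\vt_i)$, where $b\in C_c^\infty[0,\infty)$ and $G$ is bounded and Lipschitz. It shows that the Young measure of $(\vr_i,\vt_i)$ is a product measure. Apply it next to $f_i=\vr_is_i$ and $G(\vt)=\vt/(1+\vt)$. This is allowed because the entropy production, including the excess in the inequality, is a nonnegative measure of bounded mass. By the product structure the term $\vr\log\vr$ drops out, and we obtain
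\[
c_v\vr\big(\Ov{G\log\vt}-\Ov G\;\Ov{\log\vt}\big)+\frac{4a}3\big(\Ov{G\vt^3}-\Ov G\;\Ov{\vt^3}\big)=0 .
\]
Both brackets are covariances of strictly increasing functions of $\vt$, so both vanish. The Young measure of the temperature is thus a Dirac mass:
\begin{equation}\label{l3}
\vt_i\to\vt\quad\mbox{a.e. in }Q .
\end{equation}
The bound on $\log\vt_i$ gives $\vt>0$. By interpolation the traces converge in $L^2(\Sigma)$, and hence in $L^4(\Sigma)$.

Suppose now that, in addition,
\begin{equation}\label{l4}
\vr_i\to\vr\ \mbox{ a.e. in }Q,\qquad \vr_i^\gamma+\delta\vr_i^\Gamma\ \mbox{ is uniformly integrable}.
\end{equation}
Then \eqref{l1}--\eqref{l3} and Egorov's theorem identify the limits of all terms that do not contain $\ep$ or $\lambda$, with two exceptions. These are $\sigma$ and the boundary term $L\vt_B^k/\vt$. Both are nonnegative and lower semicontinuous under the convergences above, so they have the right sign in \eqref{w2}. In each limit it therefore remains to verify \eqref{l4} and to treat the artificial terms.

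\subsection{Galerkin limit, $n\to\infty$ and $\lambda=1/n$}

The bound on $\av{D_\ep}$ controls $\vr_n^{\Gamma/2}$ in $L^\infty L^2\cap L^2W^{1,2}$. So $\vr_n$ is bounded in $L^{5\Gamma/3}(Q)$, where $5\Gamma/3>\Gamma+1$. The Aubin--Lions lemma applied to \eqref{a1} gives \eqref{l4}.

The identity in \eqref{a6} holds for $\vr_n$ and for the limit. Therefore $\nabla\vr_n\to\nabla\vr$ strongly in $L^2(Q)$, and $(\nabla\vr_n\cdot\nabla)\vw_n$ and $\log\vt_n\nabla\vr_n$ have the expected limits. So does
\[
(1+\log\vr_n)\nabla\vr_n=2\sqrt{\vr_n}\,(1+\log\vr_n)\nabla\sqrt{\vr_n}.
\]
The term $|\nabla\sqrt\vr|^2$ is weakly lower semicontinuous, and $\lambda\vt_n^4\to0$ in $L^1(Q)$. We discard the nonnegative terms $D_\ep$ and $\lambda\vt^5$ in \eqref{a4}, and $\lambda/\vt$ in \eqref{a5}. The limit is an $(\ep,\delta)$-solution.

\subsection{Vanishing diffusion, $\ep\to0$}

Now $\ep\nabla\vr_\ep\to0$ and $\ep\nabla\sqrt{\vr_\ep}\to0$ in $L^2(Q)$. Hence the $\ep$-terms in \eqref{a1}, in \eqref{a2} and in the entropy flux disappear in the limit. The nonnegative $\ep$-term in the entropy production is discarded. Uniform integrability in \eqref{l4} follows from Proposition \ref{P1}(ii).

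For the pointwise convergence we use the weak continuity of the effective viscous flux \cite[Sections 3.6.5 and 3.7.4]{FN}. Under the bounds and convergences of Proposition \ref{P1} and Section \ref{s:com}, it states that
\begin{equation}\label{flux}
\Ov{p_\delta\,b(\vr)}-\Ov{p_\delta}\;\Ov{b(\vr)}=\Big(\frac43\mu(\vt)+\eta(\vt)\Big)\Big(\Ov{b(\vr)\Div\vu}-\Ov{b(\vr)}\Div\vu\Big)
\quad\mbox{in }\mathcal D'(Q).
\end{equation}
In the limit $\ep\to0$ one takes $b(\vr)=\vr$. In the limit $\delta\to0$ one takes $b(\vr)=\mathsf T_j(\vr)=j\mathsf T(\vr/j)$, where $\mathsf T$ is smooth and concave, $\mathsf T(y)=y$ for $y\leq1$, and $\mathsf T(y)=2$ for $y\geq3$.

This result is local. Its proof uses the continuity equation for the density extended by zero, and the momentum equation on cylinders compactly contained in $Q$. The motion of the boundary plays no role in it. Written in terms of $\vu$, equation \eqref{a2} is the regularized momentum equation of \cite{FN} with one extra term, $\ep\Div(\vV\otimes\nabla\vr)$, which tends to zero in $L^2W^{-1,2}$.

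The pressure is increasing in $\vr$. So \eqref{flux} and \eqref{l3} give, for nonnegative $\zeta\in C_c^\infty(Q)$,
\[
\delta\limsup_{\ep\to0}\int_Q\zeta|\vr_\ep-\vr|^{\Gamma+1}\leq\int_Q\zeta\Big(\frac43\mu+\eta\Big)\big(\Ov{\vr\Div\vu}-\vr\Div\vu\big).
\]
In particular $\Ov{\vr\Div\vu}\geq\vr\Div\vu$. By \eqref{a6}, $\int_Q\Ov{\vr\Div\vu}\leq0$. The limit density satisfies \eqref{w1} by \cite{DL}, so periodicity of $\iO\vr\log\vr$ gives $\int_Q\vr\Div\vu=0$. The two functions are therefore equal, and \eqref{l4} follows. The limit is a $(0,\delta)$-solution.

\subsection{Vanishing artificial pressure, $\delta\to0$}

By Proposition \ref{P1}(iii), $\vr_\delta^\gamma$ is uniformly integrable and $\delta\vr_\delta^\Gamma\to0$ in $L^1(Q)$. Put
\[
d_{j,\delta}=|\mathsf T_j(\vr_\delta)-\mathsf T_j(\vr)|,\qquad q=\frac45(\gamma+1)>2,\qquad o_j=\limsup_{\delta\to0}\|d_{j,\delta}\|_{L^q(Q)} .
\]
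Since $\vr^\gamma$ is convex and $\mathsf T_j$ is concave, nondecreasing and $1$-Lipschitz, the left side of \eqref{flux} is at least $\Ov{d_j^{\gamma+1}}$. Divide by $1+\vt$ and use H\"older's inequality with $\vt\in L^4(Q)$. This gives
\begin{equation}\label{l5}
o_j^{\gamma+1}\leq C\int_Q\frac{\Ov{d_j^{\gamma+1}}}{1+\vt}\leq C\int_Q\Big(\Ov{\mathsf T_j(\vr)\Div\vu}-\Ov{\mathsf T_j(\vr)}\Div\vu\Big)\leq Co_j .
\end{equation}
Hence $\sup_jo_j<\infty$. By \cite[Lemma 3.8]{FN}, a weak limit of renormalized solutions is renormalized if the velocities are bounded in $L^2W^{1,2}$ and this supremum is finite for some $q>2$. Applied to the extended functions, this yields \eqref{w1} for the limit.

By approximation we may use \eqref{w1} with $b(\vr)=\vr\int_1^\vr\mathsf T_j(y)y^{-2}\,{\rm d}y$. Periodicity gives
\[
\int_Q\mathsf T_j(\vr_\delta)\Div\vu_\delta=0=\int_Q\mathsf T_j(\vr)\Div\vu .
\]
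Inserting this in \eqref{l5}, we find
\[
o_j^{\gamma+1}\leq C\big\|\mathsf T_j(\vr)-\Ov{\mathsf T_j(\vr)}\big\|_{L^2(Q)} .
\]
The function inside the norm is bounded in $L^q(Q)$ and tends to zero in $L^1(Q)$ as $j\to\infty$. Thus $o_j\to0$, and $\vr_\delta\to\vr$ in $L^1(Q)$. This proves \eqref{l4}.

\subsection{Conclusion of the proofs}\label{s:end}

For $\ep=\delta=0$, the continuity equation turns \eqref{a2} into \eqref{i2}. The last limit therefore has all the properties in Definition \ref{D1}, and Theorem \ref{T1} is proved.

\begin{proof}[Proof of Theorem \ref{T2}]
At frequency $\omega$ the shapes are unchanged, while $A$ and $D_B$ become $\omega A$ and $\omega^2D_B$. Existence follows from Theorem \ref{T1}(ii) with $c_2=C_*(A+A^2)$. Conversely, let a periodic variational solution be given. Taking $\varphi=1$ in \eqref{w2} and using $\mu(\vt)\geq\underline\mu\vt$, we obtain
\[
\underline\mu\,\omega^2D_B\leq\av{\iO\sigma}\leq L\av{\iB\Big(1-\frac{\vt_B}\vt\Big)}<L\av{|\partial\Omega_t|}.
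\]
So there is no solution if $L\leq c_1\omega^2$, where $c_1=\underline\mu D_B/\av{|\partial\Omega_t|}$.
\end{proof}

\section{Discussion}\label{s:dis}

\begin{itemize}
\item The obstruction in Theorem \ref{T2} is a thermal runaway, related to the one known for frictionally heated shear flows \cite{Jo}. Under Newton's law the wall can remove entropy only at a bounded rate, while the motion produces it at a rate of at least $\underline\mu\omega^2D_B$.
\item For $k>1$ the exact form of the cooling law is unimportant. The proof applies to $\vq\cdot\vn=h(t,x,\vt)$ if $h$ has locally H\"older continuous first derivatives and $c\vt^k-C\leq h\leq C\vt^k-c$ with $c>0$. For $\gamma=5/3$ this covers the laws of free convection, $h=L|\vt-\vt_B|^{k-1}(\vt-\vt_B)$ with $k=5/4$ or $k=4/3$.
\item If the data do not depend on time, the map in the proof of Theorem \ref{T3} preserves time-independent functions. Working in this class gives steady solutions driven by a tangential wall velocity, which may be arbitrarily large when $k>1$.
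\item The condition $k<3(\gamma-1)$ keeps the gas hot, and hence viscous, at high energy. We do not know whether it is necessary. In particular, we have not treated the Stefan--Boltzmann law for $\gamma=5/3$, or a prescribed wall temperature. Nor do we prove equality in \eqref{w3}, or boundedness of non-periodic solutions.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AF} A.~Abbatiello and E.~Feireisl.
On the motion of a compressible viscous fluid driven by time periodic inflow/outflow boundary conditions.
arXiv:2101.07553.

\bibitem{AP} \v{S}.~Axmann and M.~Pokorn\'y.
Time-periodic solutions to the full Navier--Stokes--Fourier system with radiation on the boundary.
{\em J. Math. Anal. Appl.}, {\bf 428}:414--444, 2015.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions.
Ordinary differential equations, transport theory and Sobolev spaces.
{\em Invent. Math.}, {\bf 98}:511--547, 1989.

\bibitem{EKS} T.~Eiter, M.~Kyed, and Y.~Shibata.
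Periodic $L_p$ estimates by $\mathcal R$-boundedness: applications to the Navier--Stokes equations.
arXiv:2204.11290.

\bibitem{FGS} E.~Feireisl, P.~Gwiazda, and A.~\'Swierczewska-Gwiazda.
Time periodic motion of temperature driven compressible fluids.
arXiv:2204.05374.

\bibitem{FKNNS} E.~Feireisl, O.~Kreml, \v{S}.~Ne\v{c}asov\'a, J.~Neustupa, and J.~Stebel.
Weak solutions to the barotropic Navier--Stokes system with slip boundary conditions in time dependent domains.
{\em J. Differential Equations}, {\bf 254}:125--140, 2013.

\bibitem{FK} E.~Feireisl and Y.-S. Kwon.
Taylor--Couette flow with temperature fluctuations: time periodic solutions.
arXiv:2208.04543.

\bibitem{FMPS} E.~Feireisl, \v{S}.~Matu\v{s}\r{u}-Ne\v{c}asov\'a, H.~Petzeltov\'a, and I.~Stra\v{s}kraba.
On the motion of a viscous compressible fluid driven by a time-periodic external force.
{\em Arch. Ration. Mech. Anal.}, {\bf 149}:69--96, 1999.

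\bibitem{FMNP} E.~Feireisl, P.~B. Mucha, A.~Novotn\'y, and M.~Pokorn\'y.
Time-periodic solutions to the full Navier--Stokes--Fourier system.
{\em Arch. Ration. Mech. Anal.}, {\bf 204}:745--786, 2012.

\bibitem{FNS} E.~Feireisl, J.~Neustupa, and J.~Stebel.
Convergence of a Brinkman-type penalization for compressible fluid flows.
{\em J. Differential Equations}, {\bf 250}:596--606, 2011.

\bibitem{FN} E.~Feireisl and A.~Novotn\'y.
{\em Singular limits in thermodynamics of viscous fluids}.
Birkh\"auser, Basel, 2009.

\bibitem{Jo} D.~D. Joseph.
Stability of frictionally-heated flow.
{\em Phys. Fluids}, {\bf 8}:2195--2200, 1965.

\bibitem{KOU} H.~Kanno, T.~Okabe, and E.~Ushikoshi.
Helmholtz--Weyl decomposition on a time dependent domain for time periodic Navier--Stokes flows with large flux.
arXiv:2310.05068.

\bibitem{KMNT} O.~Kreml, V.~M\'acha, \v{S}.~Ne\v{c}asov\'a, and S.~Trifunovi\'c.
On time-periodic solutions to an interaction problem between compressible viscous fluids and viscoelastic beams.
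{\em Nonlinearity}, {\bf 38}, 2025.

\bibitem{KMNW} O.~Kreml, V.~M\'acha, \v{S}.~Ne\v{c}asov\'a, and A.~Wr\'oblewska-Kami\'nska.
Flow of heat conducting fluid in a time-dependent domain.
{\em Z. Angew. Math. Phys.}, {\bf 69}:119, 2018.

\bibitem{Lb} G.~M. Lieberman.
{\em Second order parabolic differential equations}.
World Scientific, River Edge, 1996.

\bibitem{Lp} G.~M. Lieberman.
Time-periodic solutions of linear parabolic differential equations.
{\em Comm. Partial Differential Equations}, {\bf 24}:631--663, 1999.

\bibitem{Li} P.-L. Lions.
{\em Mathematical topics in fluid mechanics, Vol.~2, Compressible models}.
Oxford University Press, Oxford, 1998.

\bibitem{MT} T.~Miyakawa and Y.~Teramoto.
Existence and periodicity of weak solutions of the Navier--Stokes equations in a time dependent domain.
{\em Hiroshima Math. J.}, {\bf 12}:513--528, 1982.

\bibitem{Poul} L.~Poul.
On dynamics of fluids in astrophysics.
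{\em J. Evol. Equ.}, {\bf 9}:37--66, 2009.

\end{thebibliography}
\end{document}
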